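\documentclass{amsart}

\usepackage{amssymb, amsthm}

\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rcn}{\overline{\mathrm{Ric}}}
\newcommand{\Rn}{\overline{R}}
\newcommand{\nablan}{\overline{\nabla}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Lifespan theorems for Willmore flow]{Willmore flow in Riemannian spaces:
a short proof of the lifespan theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two lifespan theorems of Metzger, Wheeler and Wheeler for the Willmore flow
of closed surfaces in a Riemannian $3$-manifold. One continuity argument proves both. It uses three weighted
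$L^2$ computations and the interior Schauder estimate for linear equations, and needs neither a Sobolev
inequality on the surface nor Simons' identity. It also shows that the bound on the existence time requires
no hypothesis on the area, or on the sign of the ambient curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N,\ip{\cdot}{\cdot})$ be a smooth complete Riemannian $3$-manifold, and let $f:\Sigma\to N$ be a smooth
immersion of a closed surface. We write $\nu$ for the unit normal, $d\mu$ for the area element, $A$ for the second
fundamental form, $H$ for its trace and $A^o$ for its tracefree part. Up to a constant factor, the Euler--Lagrange
operator of the Willmore energy $\frac14\int_\Sigma H^2d\mu$ is
\[
W=\Delta H+H|A^o|^2+H\,\Rcn(\nu,\nu)\,,
\]
where $\Rcn$ is the Ricci tensor of $N$. The Willmore flow is the equation
\begin{equation}\label{flow}
\partial_tf=-W\nu\,.
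\end{equation}
Its solvability for a short time belongs to standard parabolic theory \cite{HP,MM}.

\begin{thm}[Local existence]\label{local}
Every smooth immersion of a closed surface into $N$ is the initial value of a smooth solution
$f:\Sigma\times[0,T)\to N$ of \eqref{flow}, with $T\in(0,\infty]$ maximal.
\end{thm}

Kuwert and Sch\"atzle \cite{KS02} bounded $T$ from below, for Euclidean $N$, in terms of the initial concentration of
curvature. Riemannian versions are due to Metzger, Wheeler and Wheeler \cite[Theorems 2 and 3]{MWW} and to Link
\cite{Link}, whose bound also involves the total area and energy. Our purpose is a short proof of the two theorems
of \cite{MWW}.

We assume throughout, as those theorems do, that the injectivity radius $\rho_N$ of $N$ is positive and that
\[
\SK_k:=\sup_N|\nablan^k\Rcn|<\infty\qquad\text{for }0\le k\le5\,.
\]
Given a radius $\rho>0$, put
\[
\ve(x)=\int_{f^{-1}(B_\rho(x))}|A|^2d\mu\Big|_{t=0}\,,\qquad
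\sigma(x)=\int_{f^{-1}(B_\rho(x))}d\mu\Big|_{t=0}\,.
\]
Let $\ve^*(x)=\sup_{y\in N}e^{-d(x,y)/\rho}\ve(y)$, and define $\sigma^*$ likewise. Thus
$\ve(x)\le\ve^*(x)\le\sup_N\ve$.

\begin{thm}[Lifespan theorem]\label{main1}
For every $\rho_0<\infty$ there are $\ve_0>0$ and $c<\infty$, depending only on $\rho_0$, $\rho_N$ and
$\SK_0,\dots,\SK_5$, with the following property. Let $f:\Sigma\times[0,T)\to N$ be a maximal solution of \eqref{flow},
let $\rho\le\rho_0$, and assume that $\ve(x)\le\ve_0$ for all $x\in N$. Then $T>\rho^4$, and
\begin{equation}\label{conc1}
\int_{f^{-1}(B_\rho(x))}|A|^2d\mu\le c\,\ve^*(x)\qquad\text{for }x\in N,\ 0\le t\le\rho^4\,.
\end{equation}
\end{thm}

Theorem 2 of \cite{MWW} is the case of a simply connected $N$ of non-positive sectional curvature, where
$\rho_N=\infty$. The next statement corresponds to Theorem 3 of \cite{MWW}.

\begin{thm}[Lifespan theorem with control of area]\label{main2}
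There are $\hat\ve_0>0$, $\hat\sigma_0>0$ and $c<\infty$, depending only on $\rho_N$ and $\SK_0,\dots,\SK_5$, with the
following property. Let $f:\Sigma\times[0,T)\to N$ be a maximal solution of \eqref{flow}, let $\rho>0$, and assume
that $\ve(x)\le\hat\ve_0$ and $\sigma(x)\le\hat\sigma_0$ for all $x\in N$. Then $T>\rho^4$, and
\begin{equation}\label{conc2}
\int_{f^{-1}(B_\rho(x))}\big(|A|^2+1\big)\,d\mu\le c\,\big(\ve^*(x)+\sigma^*(x)\big)
\qquad\text{for }x\in N,\ 0\le t\le\rho^4\,.
\end{equation}
\end{thm}

\begin{rmk}[The right hand sides]
In \cite{MWW} the estimates are printed with $\ve(x)$ and $\sigma(x)$ on the right. These must be read as suprema over
$x$, as in \cite{KS02}; the proof in \cite{MWW} arrives at a multiple of $\ve_0$. Both of those forms follow from
\eqref{conc1} and \eqref{conc2}.

With the same $x$ on both sides the estimates fail, even in $\R^3$. Take a strictly convex, non-analytic perturbation of
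a large round sphere about the origin, with $\nu$ pointing outwards. Willmore surfaces are analytic, so $W\not\equiv0$.
Scale invariance of the energy gives $\int_\Sigma W\ip{f}{\nu}\,d\mu=0$, so $W<0$ at some point, and this point moves
outwards. The open ball $B_\rho(x)$ touching the surface there from outside has $\ve(x)=\sigma(x)=0$. Yet for small $t>0$ it
contains a strictly convex piece of the surface.
\end{rmk}

\begin{rmk}[Dependence of the constants]
In \cite{MWW} the radius is listed among the constants determined by $N$. Theorem \ref{main1} allows all radii up to an
arbitrary $\rho_0$. Its constants depend only on the scale invariant bound $\Lambda$ of Section \ref{Snot}, so in $\R^3$ they are
independent of $\rho_0$; we do not claim this for other $N$. No compactness argument enters their choice.
\end{rmk}

The proofs in \cite{KS02,Link,MWW} follow a scheme going back to Struwe \cite{Struwe}. They work on a time interval where the
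concentration of curvature is small, and there they estimate localised integrals of successive derivatives of $A$ by
multiplicative Sobolev inequalities. We work instead on an interval where
\[
|\nabla^kA|\le\delta\,t^{-(k+1)/4}\qquad\text{for }0\le k\le3\,.
\]
On such an interval the nonlinear terms are just coefficients of known size, and the Cauchy--Schwarz and Gronwall
inequalities show that the concentration grows by at most a fixed factor (Section \ref{Sint}). The Schauder estimate and
interpolation then return the assumed bounds with a smaller constant (Section \ref{Spt}), so they persist (Section \ref{Sproof}).

Time-weighted bounds of this kind are familiar from Kato's method \cite{Kato}, and Koch and Lamm \cite{KL} used them for
the Willmore flow of graphs with small slope. For the Ricci flow, Chan, Chen and Lee \cite{CCL} combine a bound $c/t$ on the
curvature with small concentration in a similar spirit. Blatt and Schlierf \cite{BS} recently replaced localised energy
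estimates by linear parabolic theory for the Willmore flow in $\R^3$; their lifespan bound depends on $C^{1+\alpha}$ control of
the initial surface.

\section{Notation and setting.}\label{Snot}

Quantities on $N$ carry a bar, $g$ is the induced metric, and $A_{ij}=\ip{\nablan_i\partial_jf}{\nu}$. Nothing depends on the
sign of $\nu$, so it need only be defined locally. We write $S*S'$ for a universal linear combination of contractions of
$S\otimes S'$. For a symmetric $2$-tensor $S$ on $\Sigma$ put $\hat S=S-(\tr S)g$. Then $|\hat S|=|S|$ and
\begin{equation}\label{hat}
|S|^2=(\tr S)^2+\ip{\hat S}{S}\,.
\end{equation}
The Cayley--Hamilton identity $\hat AA=-(\det A)g$ and the traced Codazzi equation give, respectively,
\begin{equation}\label{codazzi}
\ip{\hat A}{AA^o}=0\,,\qquad \Div\hat A=-\Rcn(\nu,df(\cdot))\,.
\end{equation}

Dividing lengths in $N$ by $\rho$ and time by $\rho^4$ preserves \eqref{flow} and the measure $|A|^2d\mu$. Until the proof of
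Theorem \ref{main2} we therefore take $\rho=1$ and assume that
\begin{equation}\label{bg}
\rho_N\ge\Lambda^{-1}\,,\qquad\SK_0,\dots,\SK_5\le\Lambda\,.
\end{equation}
Here $\Lambda$ depends only on $\rho_0$ and the original values of $\rho_N$ and $\SK_k$. The letter $c$, and the constants implicit
in $O(\cdot)$, depend only on $\Lambda$ and may change from line to line.

On a ball of controlled radius, bounds for the curvature tensor and its first $l$ covariant derivatives give a $C^l$ bound
for the metric in normal coordinates \cite{Eich}. In dimension three $\Rcn$ determines the curvature tensor. Hence there is
$r_0=r_0(\Lambda)\in(0,\frac12)$ such that, in normal coordinates on any $B_{2r_0}(x)$, the metric is within a factor $2$ of
the Euclidean one and has $C^5$ norm at most $c$.

We localise with an exponential weight. Let $\{x_i\}$ be a maximal $r_0$-separated subset of $N$. Choose smooth functions
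$0\le\chi_i\le1$, equal to $1$ on $B_{r_0}(x_i)$ and supported in $B_{2r_0}(x_i)$, with $C^2$ norm at most $c$. By volume
comparison a ball of radius $R$ contains at most $ce^{cR}$ of the $x_i$. So there is $\kappa=\kappa(\Lambda)>1$ with
$\sum_ie^{-(\kappa-1)d(x,x_i)}\le c$ for all $x$. Now fix $x\in N$ and set
\[
\tilde\gamma=\sum_ie^{-\kappa d(x,x_i)}\chi_i\,,\qquad\gamma=\tilde\gamma\circ f\,,\qquad
\vn{S}^2=\int_\Sigma|S|^2\gamma\,d\mu\,.
\]
We write $\vn{S}_t$ when the time needs to be shown. At each point of $N$ at most $c$ terms of the sum are nonzero, their
coefficients are comparable, and some $\chi_i$ equals $1$. Therefore
$|\nablan\tilde\gamma|+|\nablan^2\tilde\gamma|\le c\tilde\gamma$, and the chain rule gives
\begin{equation}\label{gamma}
|\nabla\gamma|\le c\gamma\,,\qquad|\Delta\gamma|\le c(1+|A|)\gamma\,,\qquad|\partial_t\gamma|\le c|W|\gamma\,.
\end{equation}
By construction we also have
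\begin{equation}\label{compare}
\tilde\gamma\ge c^{-1}\text{ on }B_1(x)\,,\qquad\vn{A}_0^2\le c\,\ve^*(x)\,,\qquad\vn{1}_0^2\le c\,\sigma^*(x)\,.
\end{equation}
For a function $u$ on $\Sigma$, integration by parts gives
$\vn{\nabla u}^2\le\vn{u}\vn{\Delta u}+c\vn{u}\vn{\nabla u}$, whence
\begin{equation}\label{interp}
\vn{\nabla u}^2\le2\vn{u}\vn{\Delta u}+c\vn{u}^2\,.
\end{equation}

\section{Evolution of weighted integrals of curvature.}\label{Sint}

As in Uhlenbeck's trick \cite{Ham}, we differentiate tensors in time by
$(\nabla_tS)_i=\partial_tS_i-WA_i^jS_j$, with one such correction for each covariant index. We abbreviate
$q=|A^o|^2+\Rcn(\nu,\nu)$, so that $W=(\Delta+q)H$, and $\Rn_\nu=\ip{\Rn(\cdot,\nu)\nu}{\cdot}$.

\begin{lem}\label{evol}
Along \eqref{flow} we have $\partial_tg=2WA$, that is $\nabla_tg=0$, and
\begin{gather*}
\partial_t\,d\mu=HW\,d\mu\,,\qquad\nablan_t\nu=\nabla W\,,\\
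\nabla_tA=-\nabla^2W-W(A^2+\Rn_\nu)\,,\qquad\partial_tH=-(\Delta+q+\tfrac12H^2)W\,.
\end{gather*}
Moreover, for any tensor $S$,
\begin{gather}
\nabla_t\nabla S=\nabla\nabla_tS+WA*\nabla S+\nabla(WA)*S\,,\label{comm}\\
|\nabla_t\Div\hat A|\le c\big(|\nabla W|+|W|\big)\,.\label{divt}
\end{gather}
\end{lem}

\begin{proof}
The unnumbered equations are the usual formulae for a normal variation \cite[Section 3]{HP}. Equation \eqref{comm} holds because
the time derivative of the Christoffel symbols is linear in $\nabla\partial_tg$. For \eqref{divt}, differentiate
\eqref{codazzi} using $\nablan_t\partial_if=-(\nabla_iW)\nu+WA_i^j\partial_jf$ to get
\[
(\nabla_t\Div\hat A)_i=W(\nablan_\nu\Rcn)(\nu,\partial_if)-\Rcn(\nabla W,\partial_if)+\Rcn(\nu,\nu)\nabla_iW\,.\qedhere
\]
\end{proof}

The continuity argument will be applied to the scale invariant quantity
\[
m(t)=\max_{0\le k\le3}\ t^{(k+1)/4}\max_\Sigma|\nabla^kA|(\cdot,t)\,.
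\]
In this section and the next we assume that
\begin{equation}\label{apriori}
m\le\delta\quad\text{on }[0,t_1]\,,\qquad\text{where }0<t_1<T\,,\ t_1\le1\text{ and }\delta\le1\,.
\end{equation}
The constants $c$ do not depend on $\delta$ or $t_1$. Put
\[
w=|\nabla W|+t^{-1/4}|W|\,.
\]
On $(0,t_1]$ we have $|q|\le ct^{-1/2}$ and $|\nabla q|\le ct^{-3/4}$. From \eqref{apriori} and \eqref{gamma} we then read off
\begin{equation}\label{size}
w\le\frac{c\delta}{t}\,,\qquad|WA|\le w\,,\qquad|\nabla(WA)|\le t^{-1/4}w\,,\qquad
|\partial_t(\gamma\,d\mu)|\le cw\,\gamma\,d\mu\,.
\end{equation}
In particular $|W|\le ct^{-3/4}$. This is integrable in time, so \eqref{gamma} gives
\begin{equation}\label{weight}
\gamma(p,t)\le c\,\gamma(p,s)\qquad\text{for }p\in\Sigma,\ s,t\in[0,t_1]\,.
\end{equation}

We estimate the mean curvature and the speed first.

\begin{lem}\label{HW}
If \eqref{apriori} holds, then
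\[
\sup_{[0,t_1]}\vn{H}^2+\int_0^{t_1}\big(\vn{W}^2+t^{1/2}\vn{w}^2\big)\,dt\le c\vn{H}_0^2\,.
\]
\end{lem}

\begin{proof}
By Lemma \ref{evol}, $\partial_t(H^2d\mu)=-2H(\Delta+q)W\,d\mu$. Multiplying by $\gamma$ and integrating by parts gives the
localised energy identity (compare \cite{KS01})
\begin{align*}
\frac{d}{dt}\vn{H}^2+2\vn{W}^2
&=\int_\Sigma\big(H^2\partial_t\gamma-4W\ip{\nabla H}{\nabla\gamma}-2WH\Delta\gamma\big)\,d\mu\\
&\le c\vn{W}\big(\vn{\nabla H}+t^{-1/4}\vn{H}\big)\,.
\end{align*}
Since $\Delta H=W-qH$, \eqref{interp} gives $\vn{\nabla H}^2\le2\vn{H}\vn{W}+ct^{-1/2}\vn{H}^2$. By Young's inequality,
\[
\frac{d}{dt}\vn{H}^2+\vn{W}^2\le ct^{-1/2}\vn{H}^2\,.
\]
As $t^{-1/2}$ is integrable, Gronwall's inequality yields the bounds for $\vn{H}^2$ and $\int\vn{W}^2dt$.

Next differentiate $W=(\Delta+q)H$ in time. By Lemma \ref{evol},
\begin{align*}
\partial_t\Delta H-\Delta\partial_tH&=WA*\nabla^2H+\nabla(WA)*\nabla H=O(t^{-3/4}w)\,,\\
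\partial_tq&=-2\ip{A^o}{\nabla^2W}+O(t^{-1/2}w)\,,
\end{align*}
so that
\[
\partial_tW=(\Delta+q)\partial_tH-2H\ip{A^o}{\nabla^2W}+O(t^{-3/4}w)\,.
\]
Multiply by $2W\gamma$ and integrate by parts. Since $|W|\le t^{1/4}w$, we find with \eqref{size} that
\[
\frac{d}{dt}\vn{W}^2\le\int_\Sigma\Big(2(\partial_tH)(\Delta+q)(W\gamma)+4\ip{\Div(W\gamma HA^o)}{\nabla W}\Big)d\mu
+ct^{-1/2}\vn{w}^2\,.
\]
Both $-\partial_tH$ and $\gamma^{-1}(\Delta+q)(W\gamma)$ are of the form $\Delta W+O(t^{-1/4}w)$, while
$\Div(W\gamma HA^o)=O(t^{-1/2}w\gamma)$. Hence
\[
\frac{d}{dt}\vn{W}^2+t^{-1/2}\vn{w}^2\le-\vn{\Delta W}^2+ct^{-1/2}\vn{w}^2\le ct^{-1}\vn{W}^2\,.
\]
The last step uses Young's inequality and $\vn{w}^2\le4\vn{W}\vn{\Delta W}+ct^{-1/2}\vn{W}^2$, which follows from
\eqref{interp}. Thus $\frac{d}{dt}(t\vn{W}^2)+t^{1/2}\vn{w}^2\le c\vn{W}^2$, and integration completes the proof.
\end{proof}

By \eqref{hat} it remains to control $\int_\Sigma\ip{\hat A}{A}\gamma\,d\mu$. In $\R^3$ this is a localised Gauss--Bonnet integral,
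and is almost conserved. In general $\Div\hat A\ne0$, and estimating this term directly brings in the area, as in \cite{Link} and
\cite[Proposition 13]{MWW}. Theorem \ref{main1} assumes no bound on the area. We therefore subtract from $A$ its value at a later
time, so that only the \emph{change} of $\Div\hat A$ enters, and this is controlled by \eqref{divt}.

\begin{prop}[Control of curvature and area]\label{energy}
There is $\delta=\delta(\Lambda)\in(0,1]$ such that \eqref{apriori} implies
\[
\vn{A}_t\le c\vn{A}_0\quad\text{and}\quad\vn{1}_t\le c\big(\vn{1}_0+\vn{A}_0\big)\qquad\text{for }0\le t\le t_1\,.
\]
\end{prop}

\begin{proof}
The second estimate follows from Lemma \ref{HW} and Gronwall's inequality, because
\[
\frac{d}{dt}\vn{1}^2=\int_\Sigma(HW\gamma+\partial_t\gamma)\,d\mu\le\vn{1}^2+\vn{H}^2+c\vn{W}^2\,.
\]
For the first, let $h=\vn{A}_0$, and let $M=\vn{A}_\tau\ge h$ be the maximum of $\vn{A}$ on $[0,t_1]$. We may assume that $\tau>0$.
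Define a smooth symmetric tensor $B$ on $\Sigma\times[0,\tau]$ by the linear ordinary differential equation
\[
\nabla_tB=-\tfrac12HWB\,,\qquad B(\cdot,\tau)=A(\cdot,\tau)\,.
\]
The measures $|B|^2d\mu$ and $(\tr B)^2d\mu$ are then independent of time. By \eqref{weight} and Lemma \ref{HW},
\begin{equation}\label{Bnorm}
c^{-1}M\le\vn{B}\le cM\,,\qquad\vn{\tr B}\le c\vn{H}_\tau\le ch\qquad\text{on }[0,\tau]\,.
\end{equation}
Put $E=A-B$ and $\xi=\Div\hat E$; both vanish at time $\tau$. Put also
$\lambda(t)=(\tau t)^{-1/8}$, so that $1\le\lambda\le t^{-1/4}$ on $(0,\tau]$.

\emph{Step 1: bounds for $B$ and $\xi$.} If $y$ is locally Lipschitz on $(0,\tau]$ and $|y'|\le\frac{y}{16t}+F$, then
\begin{equation}\label{ode}
t^{1/16}y(t)\le\tau^{1/16}y(\tau)+\int_t^\tau s^{1/16}F(s)\,ds\,.
\end{equation}
We use this three times. Each time \eqref{size} bounds the coefficient of $y$ by $c\delta/t$, and we fix $\delta$ so that
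$c\delta\le\frac1{16}$ in all three cases.

First take $y=|B|$ at a fixed point of $\Sigma$. Here $F=0$ and $y(\tau)\le\tau^{-1/4}$, so
\begin{equation}\label{Bsup}
|B|\le\lambda\,.
\end{equation}
Next take $y=|\nabla B|$, for which $y(\tau)\le\tau^{-1/2}$. By \eqref{comm}, \eqref{size} and \eqref{Bsup},
\begin{equation}\label{gradB}
|\nabla_t\nabla B|\le cw\big(|\nabla B|+t^{-1/4}\lambda\big)\,.
\end{equation}
So \eqref{ode} applies with $F=ct^{-5/4}\lambda$, and gives $|\nabla B|\le ct^{-1/4}\lambda$. Inserting this in \eqref{gradB} and using
\eqref{divt}, we obtain $|\nabla_t\xi|\le ct^{-1/4}\lambda w$. Finally take $y=\vn{\xi}$, with $y(\tau)=0$ and
$F=ct^{-1/4}\lambda\vn{w}$. The Cauchy--Schwarz inequality and Lemma \ref{HW} give
\begin{equation}\label{xi}
\vn{\xi}_t\le ct^{-1/16}\Big(\int_t^\tau s^{-7/8}\lambda^2ds\Big)^{1/2}\Big(\int_0^\tau s^{1/2}\vn{w}^2ds\Big)^{1/2}
\le c\lambda(t)h\,.
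\end{equation}

\emph{Step 2: the integral of $\ip{\hat E}{E}$.} By Lemma \ref{evol} and the definition of $B$,
\[
\partial_t\big(\ip{\hat E}{E}\,d\mu\big)=2\ip{\hat E}{\nabla_tE+\tfrac12HWE}\,d\mu
=-2\ip{\hat E}{\nabla^2W+WAA^o+W\Rn_\nu}\,d\mu\,.
\]
By \eqref{codazzi}, $\ip{\hat E}{AA^o}=-\ip{\hat B}{AA^o}$. One integration by parts therefore gives
\begin{align*}
\frac{d}{dt}\int_\Sigma\ip{\hat E}{E}\gamma\,d\mu
&=2\int_\Sigma\Big(\ip{\xi}{\nabla W}+W\ip{\hat B}{AA^o}-W\ip{\hat E}{\Rn_\nu}\Big)\gamma\,d\mu\\
&\quad+\int_\Sigma\Big(2\hat E(\nabla\gamma,\nabla W)+\ip{\hat E}{E}\,\partial_t\gamma\Big)d\mu\,.
\end{align*}
By \eqref{size} and \eqref{Bsup} we have $|W||B||A|^2\le\lambda w|A|$ and $|W||E|\le2w$. Using \eqref{gamma}, and then \eqref{xi}
and \eqref{Bnorm}, we bound the absolute value of the right hand side by
\[
c\big(\vn{\xi}+\lambda\vn{A}+\vn{E}\big)\vn{w}\le cM\lambda\vn{w}\,.
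\]
Since $E$ vanishes at time $\tau$ and $\int_0^\tau t^{-1/2}\lambda^2dt=4$, Lemma \ref{HW} yields
\[
\int_\Sigma\ip{\hat E}{E}\gamma\,d\mu\Big|_{t=0}\le cM\int_0^\tau\lambda\vn{w}\,dt
\le cM\Big(\int_0^\tau t^{1/2}\vn{w}^2dt\Big)^{1/2}\le cMh\,.
\]
Also $\vn{\tr E}_0\le ch$ by \eqref{Bnorm}, so \eqref{hat} gives $\vn{E}_0^2\le cMh$. Hence
\[
M\le c\vn{B}_0\le c\big(h+\vn{E}_0\big)\le c\sqrt{Mh}\,,
\]
and $M\le ch$.
\end{proof}

\section{Pointwise estimates with small concentration of curvature.}\label{Spt}

We need one classical result on linear equations \cite{Fried,Sol}. Let $D_r\subset\R^2$ be the disc of radius $r$ about the origin,
and let $Q_r=D_r\times(1-r^4,1]$. H\"older norms on $Q_r$ refer to the distance $|y-y'|+|t-t'|^{1/4}$, and $\partial^j$ denotes the
spatial derivatives of order $j$.

\begin{thm}[Interior Schauder estimate]\label{schauder}
Let $v$ be a smooth solution of $\partial_tv+a^{ij}a^{kl}\partial_{ijkl}v=\psi$ on $Q_r$, where $(a^{ij})$ is symmetric and uniformly
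positive definite. Then
\[
\sum_{j=0}^4\vn{\partial^jv}_{C^{1/2}(Q_{r/2})}\le C\Big(\vn{\psi}_{C^{1/2}(Q_r)}+\sup_{Q_r}|v|\Big)\,,
\]
where $C$ depends only on $r$, a positive lower bound for $(a^{ij})$, and $\vn{a^{ij}}_{C^{1/2}(Q_r)}$.
\end{thm}

\begin{prop}\label{pointwise}
If \eqref{apriori} holds, then
\begin{equation}\label{improve}
m(t_1)\le c\,\sup_{x\in N}\Big(\int_{f^{-1}(B_1(x))}|A|^2d\mu\Big|_{t=t_1}\Big)^{1/18}\,.
\end{equation}
Moreover, for every $k\ge0$ and $p\in\Sigma$, the quantity $t_1^{(k+1)/4}|\nabla^kA|(p,t_1)$ is bounded in terms of $k$, $\Lambda$, and bounds for
finitely many derivatives of $\Rcn$ on $B_1(f(p,t_1))$.
\end{prop}

\begin{proof}
Divide lengths by $t_1^{1/4}\le1$ and time by $t_1$. This preserves \eqref{bg} and \eqref{apriori}, and the new unit balls lie inside the
old ones. So we may assume that $t_1=1$. For $t\in[\frac12,1]$ the tensors $A,\dots,\nabla^3A$, $W$ and $\nabla W$ are then bounded by $c$.

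We first write the flow near $p$ as a graph. Take normal coordinates $(y,z)\in\R^2\times\R$ about $f(p,1)$ with $\nu(p,1)=\partial_z$.
Let $U\subset\Sigma$ be the closed $g(1)$-ball of radius $4r$ about $p$, where $r=r(\Lambda)$ is small. The space and time derivatives of
$f$ and $\nu$ are bounded, and so is $\partial_tg$. Hence, on $U\times[1-r^4,1]$, $f$ is within $cr$ of the origin, $\nu$ is within $cr$ of
$\partial_z$, and $g$ is within a factor $1+cr$ of $g(1)$. Thus $y\circ f(\cdot,t)$ is a local diffeomorphism on $U$ which changes
$g(1)$-lengths by at most a factor $2$. Lifting radial segments from $p$ gives it a right inverse, smooth in $(y,t)$, on the disc of
radius $2r$ about $y(f(p,t))$. This disc contains $D_r$, since $|y(f(p,t))|\le cr^4$. So a piece of the flow containing $(p,1)$ is a graph
$z=u(y,t)$ over $Q_r$, with $|u|+|\partial u|\le cr$.

In the coordinates $y$ we have
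\begin{equation}\label{graph}
A_{ij}=a\,\partial_{ij}u+b_{ij}\,,\qquad a=\ip{\partial_z}{\nu}\ge\tfrac12\,.
\end{equation}
Here $a$, $b_{ij}$ and $g_{ij}$ are smooth functions of $\partial u$ and of the $1$-jet of the ambient metric at $(y,u)$. The bounds on
$A,\dots,\nabla^3A$ therefore give, successively, $|\partial^ju|\le c$ for $2\le j\le5$. The flow equation reads $a\,\partial_tu=-W$, that is,
\begin{equation}\label{pde}
\partial_tu+g^{ij}g^{kl}\partial_{ijkl}u=G(y,u,\partial u,\partial^2u,\partial^3u)\,.
\end{equation}
The function $G$ involves at most three derivatives of the ambient metric, so its $C^2$ norm on the relevant range is at most $c$.
In particular $\vn{\partial_tu}_{C^1(D_r)}\le c$. Interpolation between $C^1$ and $C^5$ gives
\[
\vn{u(\cdot,t)-u(\cdot,s)}_{C^4(D_r)}\le c|t-s|^{1/4}\,,
\]
so $u,\dots,\partial^4u$ are bounded in $C^{1/2}(Q_r)$.

Differentiate \eqref{pde} once in space. Each first derivative of $u$ then solves an equation as in Theorem \ref{schauder}, whose
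coefficients and right hand side are Lipschitz functions of $(y,u,\dots,\partial^4u)$. Hence $\partial^5u$ is bounded in $C^{1/2}(Q_{r/2})$. By
\eqref{graph}, at time $1$ the components of $A$ are bounded in $C^{3,1/2}(D_{r/2})$. The Euclidean interpolation inequality on $D_{r/2}$ now gives
\[
\vn{A_{ij}}_{C^3}\le c\vn{A_{ij}}_{L^2}^{1/9}\vn{A_{ij}}_{C^{3,1/2}}^{8/9}
\le c\Big(\int_{f^{-1}(B_1(f(p,1)))}|A|^2d\mu\Big)^{1/18}\,.
\]
The Christoffel symbols of $g$ are bounded in $C^2$, so this proves \eqref{improve}.

For the last assertion we iterate. Once $u,\dots,\partial^{l+3}u$ are bounded in $C^{1/2}$, we differentiate \eqref{pde} $l$ times, and
Theorem \ref{schauder} bounds $\partial^{l+4}u$ in $C^{1/2}$ on a cylinder of half the radius. Each step uses one more derivative of the ambient
metric.
\end{proof}

\section{Proof of the main theorems}\label{Sproof}

\begin{proof}[Proof of Theorem \ref{main1}]
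Rescale so that $\rho=1$, and take $\delta$ from Proposition \ref{energy}. Whenever \eqref{apriori} holds, that proposition and
\eqref{compare} give
\begin{equation}\label{final}
\int_{f^{-1}(B_1(x))}|A|^2d\mu\le c\,\ve^*(x)\,,\qquad
\int_{f^{-1}(B_1(x))}d\mu\le c\,\big(\sigma^*(x)+\ve^*(x)\big)
\end{equation}
for all $x\in N$ and $0\le t\le t_1$. By \eqref{improve} it follows that $m(t_1)\le c\,\ve_0^{1/18}$. Choose $\ve_0$ so that this is less than
$\delta$. The function $m$ is continuous, $m(0)=0$, and we have just shown that there is no first time $t_1\le1$ at which $m=\delta$. Hence
$m<\delta$ on $[0,1]\cap[0,T)$.

Suppose that $T\le1$. Since $|W|\le ct^{-3/4}$ and $N$ is complete, the flow stays in a compact set. By Proposition \ref{pointwise} every
$\nabla^kA$, and hence every $\nabla^kW$, is bounded on $\Sigma\times[T/2,T)$. We conclude in the usual way. As $\partial_tg=2WA$ is bounded, the
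metrics $g(t)$ are uniformly equivalent. In fixed charts on $\Sigma$, the time derivative of the Christoffel symbols is linear in
$\nabla(WA)$, so integration in time bounds these symbols and, inductively, all their derivatives. The Gauss and Weingarten formulae then bound
all coordinate derivatives of $f$ and $\partial_tf$. Thus $f(\cdot,t)$ converges smoothly to an immersion as $t\to T$, and Theorem \ref{local}
continues the flow beyond $T$. This contradicts maximality.

Therefore $T>1$, and \eqref{final} holds for $0\le t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\hat\ve_0\le\ve_0$, where $\ve_0$ is the constant of Theorem \ref{main1} for $\rho_0=1$. If $\rho\le1$, that theorem gives $T>\rho^4$ and
\eqref{conc1}. Undoing the rescaling in \eqref{final} gives
\[
\int_{f^{-1}(B_\rho(x))}d\mu\le c\,\big(\sigma^*(x)+\rho^2\ve^*(x)\big)\qquad\text{for }0\le t\le\rho^4\,,
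\]
and \eqref{conc2} follows.

If $\rho>1$, the hypotheses also hold with radius $1$. By \eqref{final}, at time $1$ the area in each unit ball is then at most
$c(\hat\sigma_0+\hat\ve_0)$. But the graph over $D_r$ in the proof of Proposition \ref{pointwise} lies in a unit ball and has area at least
$c^{-1}$. So this case does not occur once $\hat\sigma_0$ and $\hat\ve_0$ are small enough.
\end{proof}

\end{document}
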